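\documentclass[11pt]{article}

\usepackage{latexsym,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\def\reals{{\mathbb R}}
\def\R{{\cal R}}

\begin{document}

\title{A short proof that few distinct distances rule out heavy lines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Raz, Roche-Newton and Sharir proved that if $n$ points in the plane span at most
$n/5$ distinct distances, then only $O(n^{43/52}{\rm polylog}(n))$ of them can be
collinear. We give a short proof of this theorem, with the smaller exponent $9/11$.
The only result that we quote is the classical incidence bound of Pach and Sharir.
The same proof covers rectangular distances.
\end{abstract}

\section*{The problem and its background}

Write $D(P)$ for the number of distinct distances spanned by a set $P$ of $n$ points
in $\reals^2$. Erd\H os~\cite{erd46} observed that a square grid has
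$D(P)=O(n/\sqrt{\log n})$, and Guth and Katz~\cite{GK} proved that every $P$ has
$D(P)=\Omega(n/\log n)$. The structure of the nearly extremal sets is much less
understood. Erd\H os~\cite{erd86} expected them to resemble lattices, which suggests
that no line carries a large part of such a set.

Sheffer, Zahl and de Zeeuw~\cite{SZZ} obtained the first result of this kind for
lines: if $D(P)=o(n)$, then every line contains $o(n^{7/8})$ points of $P$. Raz,
Roche-Newton and Sharir~\cite{RRS} lowered the exponent to $43/52$, assuming only
$D(P)\le n/5$, and we know of no later improvement. Their proof rests on two
substantial results. One is the incidence bound for pseudo-parabolas of Agarwal et
al.~\cite{lenses}, as refined by Marcus and Tardos~\cite{MT}. The other is an
unbalanced form of a sumset inequality of Li and Roche-Newton~\cite{LR}, which is
derived in an appendix of \cite{RRS} from estimates for higher additive energies.

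\section*{Our results}

We show that neither of these results is needed. As in \cite{RRS}, the notation
$O^*(\cdot)$ and $\Omega^*(\cdot)$ suppresses powers of $\log n$.

\begin{theorem}\label{main}
If a set $P$ of $n$ points in the plane has $D(P)\le n/5$, then every line $\ell$
satisfies
$$
|P\cap\ell|=O^*\left(n^{9/11}\right).
$$
\end{theorem}

Since $9/11<43/52$, this contains the main theorem of \cite{RRS}. That paper also
treats the \emph{rectangular distance} $R(p,q)=(p_x-q_x)(p_y-q_y)$. Let $\R(P)$ be
the number of values that $R$ takes on $P\times P$.

\begin{theorem}\label{main2}
If a set $P$ of $n$ points in the plane has $\R(P)\le n/5$, then every line $\ell$
that is parallel to neither axis satisfies $|P\cap\ell|=O^*\left(n^{9/11}\right)$.
\end{theorem}

Like \cite{SZZ,RRS}, which build on Sharir, Sheffer and Solymosi~\cite{SSS}, we count
pairs of equal distances as incidences between points and hyperbolas. The obstacle,
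identified in \cite{SZZ}, is that many hyperbolas can coincide when a line
perpendicular to $\ell$ contains many points. We deal with it in two steps.

First, we bound the number of points on such a line by applying Heron's formula to
triangles based at consecutive points of $\ell$. This replaces the sumset inequality.
The step begins with the consecutive-differences argument of Ruzsa, Shakan, Solymosi
and Szemer\'edi~\cite{RSSS}.

Second, we observe that heavy perpendicular lines allow us to count only pairs of
points that are close to each other, and that this makes up for the coincidences.
This replaces the pseudo-parabola bound. Restricting to close pairs is the proximity
method of Solymosi and Zahl~\cite{SZ}, which Das and Sheffer~\cite{DS} adapted to
distances between a line and a strip. Our points are unrestricted, so we group them by
a standard random sampling argument, in the spirit of Haussler and Welzl~\cite{HW} and
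Chazelle and Welzl~\cite{CW}.

\section*{Preliminary results}

We use the following special case of the Pach--Sharir theorem.

\begin{theorem}[{\bf Pach and Sharir~\cite{PS}}]\label{PS}
Fix $j\ge2$. Given $M$ points and $N$ simple curves in the plane, such that any two of
the curves share at most $j-1$ points, the number of incidences is
$$
O\left(M^{j/(2j-1)}N^{(2j-2)/(2j-1)}+M+N\right).
$$
\end{theorem}

For lines, with $j=2$, this is the Szemer\'edi--Trotter theorem~\cite{ST}. We also
apply it to hyperbolas $(X-\alpha)^2-(Y-\beta)^2=\gamma$ with $\gamma\ne0$. Such a
curve contains no line, and the difference of two distinct equations of this form is a
nonzero polynomial of degree at most one. Hence two of these hyperbolas share at most
two points, and Theorem~\ref{PS} applies to their branches with $j=3$.

A list of at most $N$ such hyperbolas, in which none occurs more than $k$ times, can be
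split into at most $k$ lists without repetitions. Summing over these lists and using
H\"older's inequality, we see that its number of incidences with $M$ points is
\begin{equation}\label{mult}
O\left(k^{1/5}M^{3/5}N^{4/5}+kM+N\right).
\end{equation}

\section*{Proof of Theorem \ref{main}}

Take $\ell$ to be the $x$-axis, and let $A=\{a_1<\cdots<a_m\}$ be the set of
$x$-coordinates of $P\cap\ell$. Let $S$ be the image of $P$ under the map
$(x,y)\mapsto(x,y^2)$. For $p=(x_p,h_p)\in S$ put
$$
f_p(a)=(a-x_p)^2+h_p,\qquad\text{and let}\qquad
\Delta=\{f_p(a)\mid p\in S,\ a\in A\}.
$$
The nonzero elements of $\Delta$ are squared distances of $P$, so
\begin{equation}\label{setup}
A\times\{0\}\subseteq S,\qquad n/2\le|S|\le n,\qquad |\Delta|\le n/5+1 .
\end{equation}
Nothing else about $S$ will be used. A \emph{column} (resp., \emph{row}) is the set of
points of $S$ on a vertical (resp., horizontal) line.

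Put $K=n/m$ and $L=\ln n$. Our goal is to show that $K=\Omega^*(n^{2/11})$, so we may
assume that $n$ is large and that $1\le K\le n^{2/11}$. In particular, $K^2=o(m)$.

Number the elements of $\Delta$ in increasing order, and let $r_p(a)$ be the rank of
$f_p(a)$ in this order. As $f_p$ first decreases and then increases, every $p\in S$
satisfies
\begin{equation}\label{var}
\sum_{i=1}^{m-1}|r_p(a_{i+1})-r_p(a_i)|\le 2|\Delta|\le n .
\end{equation}

\paragraph{The size of a column.}
The first step is the following estimate.

\begin{lemma}\label{column}
Every column has $O(K^9/n+K^2)$ points.
\end{lemma}

\begin{proof}
Let $E$ be the set of pairs in $\Delta^2$ whose ranks differ by at most $10K$, so that
$|E|=O(nK)$. Call $(p,i)$ \emph{short} if $(f_p(a_i),f_p(a_{i+1}))\in E$. By
\eqref{var}, for each $p$ at most $m/10$ indices $i$ fail to give a short pair. Call
$i$ \emph{good} if $(p,i)$ is short for at least half of the $m$ points
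$p\in A\times\{0\}$. Then all but at most $m/5$ indices are good.

Let $F$ be the set of gaps $a_{i+1}-a_i$ with $i$ good. For each $d\in F$ there are at
least $m/2$ numbers $u$, of the form $a_i-b$ with $b\in A$, such that
$(u^2,(u+d)^2)\in E$. An element of $E$ arises from at most four pairs $(u,d)$.
Therefore $|F|\le 8|E|/m=O(K^2)$.

Now fix a column with $k$ points. There are at least $km/2$ short pairs $(p,i)$ with
$p$ in this column and $i$ good. For such a pair write
$$
d=a_{i+1}-a_i,\qquad u=a_i-x_p,\qquad \delta=u^2+h_p,\qquad \delta'=(u+d)^2+h_p .
$$
Since $\delta'-\delta=d(2u+d)$, we have the identity
$$
4h_p+d^2=2(\delta+\delta')-(\delta'-\delta)^2/d^2 ,
$$
which is Heron's formula. It says that the point $(1/d^2,\,4h_p+d^2)$ lies on the line
$Y=2(\delta+\delta')-(\delta'-\delta)^2X$. The point determines $d$ and $p$. The slope
of the line then determines $|2u+d|$, which leaves at most two choices for $i$. We thus
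have at least $km/4$ incidences between at most $k|F|=O(kK^2)$ points and at most
$|E|=O(nK)$ lines. The Szemer\'edi--Trotter theorem gives
$$
km=O\left((kK^2\cdot nK)^{2/3}+kK^2+nK\right).
$$
The middle term is $o(km)$. Substituting $m=n/K$, we get $k=O(K^9/n+K^2)$.
\end{proof}

\paragraph{Counting quadruples.}
For $H\subseteq A^2$ and $G\subseteq S^2$, let $Q(H,G)$ be the number of quadruples
$(a,b,p,q)\in H\times G$ such that $f_p(a)=f_q(b)$ and $p,q$ lie in different rows.

\begin{lemma}\label{quad}
Let $T\subseteq S$ have at most $k$ points in each column, and let $s\ge1$. Suppose
that $H\subseteq A^2$ and $G\subseteq T^2$ satisfy
\begin{equation}\label{want}
|H|=O(m^2/s),\qquad |G|=\Omega^*(n^2/s^2),\qquad Q(H,G)=\Omega^*(|G|\,m/K).
\end{equation}
Then $n=O^*(kK^4/s+ks)$.
\end{lemma}

\begin{proof}
$Q(H,G)$ counts the incidences between the points of $H$ and the hyperbolas
$$
(X-x_p)^2-(Y-x_q)^2=h_q-h_p,\qquad (p,q)\in G,\quad h_p\ne h_q .
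$$
A hyperbola determines the column of $p$, and together with $p$ it determines $q$. So
it occurs at most $k$ times, and \eqref{mult} gives
$$
|G|\,m/K=O^*\left(k^{1/5}(m^2/s)^{3/5}|G|^{4/5}+km^2/s+|G|\right).
$$
The last term is negligible, because $m/K\ge n^{7/11}$. Hence
$|G|=O^*(knK^4/s^3+kn/s)$, and we compare this with $|G|=\Omega^*(n^2/s^2)$.
\end{proof}

It remains to choose $H$ and $G$. Put $k_0=4KL^2$, and call a column \emph{long} if it
has at least $k_0$ points.

\paragraph{Case 1: The long columns contain at most $n/20$ points.}
Let $T$ be the union of the other columns, so that $|T|\ge 9n/20\ge 2.2\,|\Delta|$.
Take $H=A^2$ and $G=T^2$. By the Cauchy--Schwarz inequality, $f_p(a)=f_q(b)$ has at
least $m^2|T|^2/|\Delta|\ge2.2\,m^2|T|$ solutions in $H\times G$. At most $2m^2|T|$ of
them have $p$ and $q$ in the same row, since $a,b,p$ then leave at most two choices for
$q$. Thus $Q(H,G)\ge m^2|T|/5\ge|G|\,m/(5K)$. Lemma~\ref{quad}, with $k=k_0$ and $s=1$,
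gives $n=O^*(K^5)$, which is more than we need.

\paragraph{Case 2: The long columns contain more than $n/20$ points.}
By the pigeonhole principle there is a $k\ge k_0$ such that the union $T$ of the columns
with size in $[k,2k)$ has $\Omega(n/L)$ points. Put
$$
s=\left\lfloor\min\{k/k_0,\,K^2\}\right\rfloor ,\qquad\text{so that}\qquad 1\le s\le m .
$$
Cut $A$ into $s$ blocks of consecutive elements, each of size at most $2m/s$. Let $H$
consist of the pairs that lie in a common block. Then $|H|\le 2m^2/s$.

To define $G$, consider the tests ``is $r_p(a)\le j$?'', where $a\in A$ and
$1\le j\le|\Delta|$. There are at most $mn$ tests, and two points $p,q$ disagree on
exactly $\sum_{a}|r_p(a)-r_q(a)|$ of them. Choose $s$ tests independently and uniformly
at random, and sort the points of $T$ into \emph{classes} according to their answers.
Two points that disagree on more than $3Lmn/s$ tests fall into the same class with
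probability at most $e^{-3L}=n^{-3}$. We can therefore fix the tests so that
\begin{equation}\label{close}
\sum_{a\in A}|r_p(a)-r_q(a)|\le 3Lmn/s\qquad\text{whenever $p,q$ are in the same class.}
\end{equation}
In the coordinates $(x_p,\,x_p^2+h_p)$ each test asks whether $p$ lies in a halfplane,
so there are at most $1+s+\binom s2\le 2s^2$ classes. On a column each test compares
$h_p$ with a threshold, so the classes cut the column into at most $s+1\le 2s$
\emph{pieces}.

Delete every piece with fewer than $KL^2$ points. A column loses at most
$2sKL^2\le k/2$ points, so at least half of $T$ survives. Call the nonempty remainders
of the classes \emph{clusters}, and let $G$ consist of the pairs that lie in a common
cluster. By the Cauchy--Schwarz inequality,
$$
|G|=\sum_C|C|^2\ge\frac{(|T|/2)^2}{2s^2}=\Omega^*(n^2/s^2),
$$
where $C$ runs over the clusters.

To verify the last condition in \eqref{want}, fix a cluster $C$ and a point $o\in C$.
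By \eqref{close}, at least half of the pairs $(a,p)\in A\times C$ satisfy
$|r_p(a)-r_o(a)|\le 6Ln/s$. Label each of these pairs by the block of $a$ and the number
$r_p(a)$. The number of labels that involve a given block $B$ is at most
$\max_B r_o-\min_B r_o+12Ln/s+1$. By \eqref{var}, there are at most $n+12Ln+s\le14Ln$
labels in all. Applying the Cauchy--Schwarz inequality to the labels, we find at least
$$
\frac{(m|C|/2)^2}{14Ln}=\frac{|C|^2m}{56KL}
$$
solutions of $f_p(a)=f_q(b)$ in $H\times C^2$.

Few of these have $p$ and $q$ in the same row. Indeed, $C$ consists of at most
$|C|/(KL^2)$ pieces, and a row meets each piece at most once. Also, $a,p,q$ leave at
most two choices for $b$. So there are at most $2|C|^2m/(KL^2)$ such solutions, which is
less than half of the total when $n$ is large. Summing over the clusters gives
$Q(H,G)=\Omega^*(|G|\,m/K)$.

We can now apply Lemma~\ref{quad}, with $2k$ in place of $k$. By the choice of $s$, and
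then by Lemma~\ref{column},
$$
n=O^*\left(kK^4/s+ks\right)=O^*\left(K^5+kK^2\right)=O^*\left(K^5+K^{11}/n\right).
$$
In both cases, then, $K=\Omega^*(n^{2/11})$, that is, $m=O^*(n^{9/11})$. \qed

\medskip
\noindent{\bf Remark.}
Lemma~\ref{column} by itself makes the sumset inequality in \cite{RRS} unnecessary. If
one keeps the pseudo-parabola bound and uses the lemma to control the multiplicity of
the hyperbolas, the calculation in that paper gives the exponent $23/28$, which is
already smaller than $43/52$.

\section*{Proof of Theorem \ref{main2}}

Translations preserve $R$, so let $\ell$ be the line $y=\kappa x$, with $\kappa\ne0$.
Put $A=\{a\mid(a,\kappa a)\in P\}$. For every $p\in P$ and $a\in A$,
$$
R\big(p,(a,\kappa a)\big)=\kappa\left((a-x)^2+h\right),\quad\text{where}\quad
x=\frac{p_x+p_y/\kappa}{2},\quad h=-\frac{(p_x-p_y/\kappa)^2}{4}.
$$
The map $p\mapsto(x,h)$ is at most two-to-one, and it sends $(a,\kappa a)$ to $(a,0)$.
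The image $S$ of $P$ therefore satisfies \eqref{setup}. The proof of
Theorem~\ref{main} used only \eqref{setup}, and in particular not the sign of $h$, so
$|A|=O^*(n^{9/11})$. \qed

\end{document}
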